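\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Equivariant elimination of indeterminacy]
{A short proof of equivariant elimination of indeterminacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Reichstein and Youssin on resolving
an equivariant rational map by blowups with smooth invariant centers. It
consists of principalizing the sum of all translates of a base ideal.
\end{abstract}

\maketitle

\section{Introduction}

The ground field $k$ is algebraically closed of characteristic zero. A
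variety is a reduced separated scheme of finite type over $k$; it need not be
irreducible or quasiprojective. A $G$-variety is a variety with an action of
an algebraic group $G$, which need not be connected or linear. Points are
closed, sheaves of ideals are coherent, and centers of blowups are nowhere
dense. For a morphism $\pi\colon X'\to X$ and a sheaf of ideals $\cI$ on $X$,
we write $\pi^*\cI$ for the sheaf of ideals $\cI\cdot\cO_{X'}$.

Hironaka~\cite[\S0.5]{Hi} showed that a rational map to a complete variety
becomes regular after finitely many blowups with smooth centers. Reichstein
and Youssin~\cite[Theorem~1]{RY} showed that this can be done compatibly with
a group action. This note gives a simpler proof of their theorem.

\begin{thm}\label{main}
Suppose that $X$ and $Y$ are $G$-varieties, $Y$ is complete, and
$f\colon X\dashrightarrow Y$ is an equivariant rational map. Then $f\pi$ is
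regular for some composition
\begin{equation}\label{tower}
\pi\colon X'=X_m\lra\dots\lra X_1\lra X_0=X
\end{equation}
of blowups whose centers are smooth and $G$-invariant.
\end{thm}

The proof in~\cite{RY} uses an embedding theorem of Kambayashi, two theorems
of Sumihiro, an equivariant Chow lemma, and an inductive procedure for
principalizing a finite unordered collection of ideals. Another route goes
through flattening; see~\cite[\S1.2.4]{AKMW}, \cite[Theorem~5-2-1]{Ma}, and
especially Rydh~\cite[\S3]{Ry}, who derives a stronger, functorial statement
from a functorial flattening algorithm.

Like these proofs, ours uses canonical resolution of singularities and
canonical principalization. The only other theorem we need is the classical
Chow lemma, with no group present. The point is that the domain of an
equivariant rational map is invariant, so it is enough to make the map
regular at \emph{one point of each orbit}. To do this we choose a base ideal
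for $f$, ignoring $G$, and principalize the sum of its translates.

\section{Rational maps and base ideals}

This section involves no group action, and its contents are classical;
compare~\cite[Example~II.7.17.3]{Ha} and~\cite[Corollary~3.18]{Ko}. We give
the proofs because we need a statement about one point at a time.

\begin{lem}\label{local}
If a subset $S$ of a local domain $A$ generates a nonzero principal ideal,
then a single element of $S$ generates that ideal.
\end{lem}

\begin{proof}
Let $t$ be a generator. Write $t=\sum r_is_i$ and $s_i=c_it$, with $s_i\in S$
and $r_i,c_i\in A$. Then $\sum r_ic_i=1$. Since $A$ is local, some $c_i$ is a
unit, and $s_i$ is then a generator.
\end{proof}

\begin{prop}\label{base}
Let $f\colon X\dashrightarrow Y$ be a rational map from a smooth variety to a
complete variety. There is a sheaf of ideals $\cI$, nonzero on each component
of $X$, with the following property: for any birational morphism
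$\pi\colon X'\to X$ with $X'$ smooth, $f\pi$ is regular at every point at
which $\pi^*\cI$ is principal.
\end{prop}

\begin{proof}
The components of $X$ are disjoint, so we may take $X$ irreducible. Replacing
$Y$ by the closure of the image, we may take $Y$ irreducible and $f$
dominant. Chow's lemma~\cite[5.6.1, 5.6.2]{EGA} says that an irreducible
complete variety $Y$ admits a birational morphism $u\colon Y'\to Y$ from an
irreducible closed subvariety $Y'$ of some $\bbP^n$. As $f$ is dominant, the
rational map $h=u^{-1}f$ is defined, and $f=uh$.

The local rings of $X$ are factorial. Near any point we can therefore write
$h=(a_0:\dots:a_n)$, where the $a_i$ are regular functions whose common zero
set has codimension at least two. Two such tuples differ on their common
domain by an invertible function. Hence the ideals $(a_0,\dots,a_n)$ glue to
a nonzero sheaf of ideals $\cI$, the base ideal of $h$.

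Suppose that $\pi^*\cI$ is principal at $x\in X'$, and choose the $a_i$ near
$\pi(x)$. By Lemma~\ref{local}, some $\pi^*a_j$ generates $(\pi^*\cI)_x$, so
all the ratios $\pi^*a_i/\pi^*a_j$ lie in $\cO_{X',x}$. Thus $h\pi$ is
regular at $x$ as a map to $\bbP^n$, and so as a map to the closed subvariety
$Y'$. It follows that $f\pi=uh\pi$ is regular at $x$.
\end{proof}

\section{Principalization at one point of each orbit}

We use the canonical principalization theorem of Bierstone and
Milman~\cite[Theorem~1.10 and Remark~1.5]{BM} in the following form; see
also~\cite[Theorem~3.35]{Ko}.

\begin{itemize}
\item[(P)] \emph{Let $X$ be a smooth $G$-variety and $\cJ$ a sheaf of ideals,
nonzero on each component, such that $g^*\cJ=\cJ$ for all $g\in G$. Then
$\pi^*\cJ$ is invertible for some sequence~\eqref{tower} of blowups with
smooth $G$-invariant centers.}
\end{itemize}

The centers are invariant because every automorphism of $(X,\cJ)$ lifts to
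the canonical sequence and preserves them. The lifted action of $G$ is
algebraic because blowing up commutes with flat base change. Note that $X'$
is smooth and $\pi$ is equivariant.

The next proposition is what remains of (P) when the ideal is not invariant.
Sums of ideals are blown up in~\cite[Lemme~5.1.5]{RG} and~\cite[\S3]{RY} in
order to separate subschemes. We do not know an earlier source for the use
made of them here.

\begin{prop}\label{orbit}
Let $X$ be a smooth $G$-variety and $\cI$ any sheaf of ideals that is nonzero
on each component. There is a sequence~\eqref{tower} of blowups with smooth
$G$-invariant centers such that every $G$-orbit in $X'$ contains a point at
which $\pi^*\cI$ is principal.
\end{prop}

\begin{proof}
Put
\[
\cJ=\sum_{g\in G}g^*\cI\subset\cO_X .
\]
Since $X$ is noetherian, $\cJ$ equals a finite subsum and is coherent. It
contains $\cI$, and it is invariant because $G$ permutes the summands. Let
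$\pi$ be the sequence given by (P) for $\cJ$.

For any $x\in X'$, the ideal
\[
(\pi^*\cJ)_x=\sum_{g\in G}(\pi^*g^*\cI)_x
\]
of the local domain $\cO_{X',x}$ is nonzero and principal. By
Lemma~\ref{local}, applied to the union of the summands, one summand
$(\pi^*g^*\cI)_x$ contains a generator of the sum. That summand equals the
sum, so it is principal. Since $g\pi=\pi g$, it is the image of
$(\pi^*\cI)_{gx}$ under the isomorphism
$g^*\colon\cO_{X',gx}\to\cO_{X',x}$. Hence $\pi^*\cI$ is principal at $gx$.
\end{proof}

\begin{remark}
One cannot require $\pi^*\cI$ to be principal everywhere. If
$G=\operatorname{PGL}_3$ acts on $\bbP^2$ and $\cI$ is the ideal of a point,
there is no nonempty invariant center to blow up. The argument in~\cite{RY}
principalizes all translates at once, and so must first construct ideals with
only finitely many translates. Proposition~\ref{orbit} makes both steps
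unnecessary.
\end{remark}

\section{Proof of Theorem~\ref{main}}

Canonical resolution of singularities (\cite[Theorem~13.2]{BM},
\cite[Theorem~7.6.1]{V}) says that every $G$-variety can be made smooth by a
sequence of blowups with smooth $G$-invariant centers, with the action
lifting at each step. After performing these blowups we may suppose that $X$
is smooth.

Take $\cI$ as in Proposition~\ref{base}, and then $\pi\colon X'\to X$ as in
Proposition~\ref{orbit}. Let $x\in X'$. For some $g\in G$ the ideal
$\pi^*\cI$ is principal at $gx$, and so $f\pi$ is regular at $gx$. By
equivariance,
\[
f\pi=g^{-1}\circ(f\pi)\circ g
\]
as rational maps, and the right-hand side is regular at $x$. Thus $f\pi$ is
regular on all of $X'$. \qed

\begin{remark}
The argument uses the elements of $G$ only as individual automorphisms, and
canonical resolution and principalization commute with all automorphisms of
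their data. Theorem~\ref{main} therefore holds, with the same proof, for any
abstract group acting on $X$ and $Y$ by $k$-automorphisms.
\end{remark}

\begin{thebibliography}{AKMW}

\bibitem[AKMW]{AKMW} D. Abramovich, K. Karu, K. Matsuki, J. W{\l}odarczyk,
\emph{Torification and factorization of birational maps},
J. Amer. Math. Soc. \textbf{15} (2002), 531--572.

\bibitem[BM]{BM} E. Bierstone, P. D. Milman, \emph{Canonical
desingularization in characteristic zero by blowing up the maximum strata of
a local invariant}, Invent. Math. \textbf{128} (1997), 207--302.

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie
alg\'ebrique II}, Publ. Math. IH\'ES \textbf{8} (1961).

\bibitem[Ha]{Ha} R. Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.

\bibitem[Hi]{Hi} H. Hironaka, \emph{Resolution of singularities of an
algebraic variety over a field of characteristic zero, I, II},
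Ann. of Math. \textbf{79} (1964), 109--326.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Lectures on Resolution of Singularities},
Ann. of Math. Studies \textbf{166}, Princeton University Press, 2007.

\bibitem[Ma]{Ma} K. Matsuki, \emph{Lectures on factorization of birational
maps}, arXiv:math/0002084.

\bibitem[RG]{RG} M. Raynaud, L. Gruson, \emph{Crit\`eres de platitude et de
projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem[RY]{RY} Z. Reichstein, B. Youssin, \emph{Equivariant resolution of
points of indeterminacy}, Proc. Amer. Math. Soc. \textbf{130} (2002),
2183--2187; arXiv:math/0006099.

\bibitem[Ryd]{Ry} D. Rydh, \emph{Functorial flatification of proper
morphisms}, arXiv:2501.08394.

\bibitem[V]{V} O. E. Villamayor U., \emph{Patching local uniformizations},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{25} (1992), 629--677.

\end{thebibliography}

\end{document}
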